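\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\newcommand{\drawblock}[2]{
 \foreach \i in {1,2,3}{\foreach \j in {0,...,3}{
   \fill[gray!15] (2*\i-1,2*\j) rectangle +(1,1);
   \fill[gray!15] (2*\j,2*\i-1) rectangle +(1,1);}}
 \foreach \i in {0,4}{\foreach \j in {0,...,3}{
   \fill[gray!50] (2*\i-1,2*\j) rectangle +(1,1);
   \fill[gray!50] (2*\j,2*\i-1) rectangle +(1,1);}}
 \draw[gray!60,very thin] (0,0) grid (7,7);
 \foreach \i/\j in {#1}{
   \draw[very thick] (2*\i-0.5,2*\j-0.5) -- +(2,2);
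   \draw[very thick] (2*\i-0.5,2*\j+1.5) -- +(2,-2);}
 \foreach \i/\j in {#2}{
   \draw[blue] (2*\i-0.5,2*\j+0.5) -- ++(1,1) -- ++(1,-1) -- ++(-1,-1) -- cycle;}
}

\title{A short proof of confinement for the Manhattan pinball problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ray of light runs along the streets of the Manhattan lattice and turns at mirrors, which occupy the vertices independently with probability $p$. Li proved that, for some $\varepsilon>0$ and all $p>\frac12-\varepsilon$, the diameter of the trajectory has an exponential tail. We give a short proof of this theorem. Two mirror patterns in an $8\times8$ block yield a direct coupling of the ray with independent subcritical bond percolation. No enhancement theorem is needed, and $\varepsilon$ is explicit.
\end{abstract}

\section{Introduction}

The Manhattan pinball problem is the classical counterpart of a network model for quantum localization (see \cite{BCC,BOC} and the surveys \cite{Cardy,Zhou}). We use the coordinates of \cite{Li}. Let $\widetilde{\Z^2}$ be the tilted square lattice whose vertices are the points $(x+\frac12,y+\frac12)$ with $x,y\in\Z$ and $x+y$ even, and whose edges have length $\sqrt2$. Each of its edges carries a two-sided mirror with probability $p$, independently of the others.

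Every $v=(x,y)\in\Z^2$ is the midpoint of exactly one edge of $\widetilde{\Z^2}$, and this edge has slope $(-1)^{x+y}$. We can therefore record the mirrors by a configuration $\omega\in\{0,1\}^{\Z^2}$, where $\omega(v)=1$ means that there is a mirror at $v$. Its law is denoted by $\Prob_p$. A ray leaves the origin along a prescribed edge of $\Z^2$, is reflected at every mirror it meets, and otherwise goes straight. Its trajectory is a path $L(\omega)$ in $\R^2$. The Manhattan orientation allows two initial directions, and our proof applies to all four.

\begin{defn}
The trajectory is \emph{$n$-bounded} if it is contained in the tilted square
\[
\{(x,y)\in\R^2:\ |x+y-1|\le n,\ |x-y|\le n\}.
\]
We write $\mathcal E_n$ for the event that $L(\omega)$ is $n$-bounded.
\end{defn}

We give a new proof of the main theorem of Li \cite{Li}, in the following form.

\begin{theorem}\label{thm:main}
Let $\varepsilon_0=2^{-72}$. There are constants $c,n_0>0$ such that, for all $p>\frac12-\varepsilon_0$ and all $n>n_0$,
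\begin{equation}
\Prob_p[\mathcal E_n]\ge 1-\exp(-cn).
\end{equation}
\end{theorem}

For $p>\frac12$, confinement follows from the well-known observation that the ray follows a single cluster of a bond percolation of density $1-p$ (see \cite{BOC} and \cite[Section 4.2]{Cardy}). Confinement is predicted for every $p>0$ \cite{BOC}, and we make no progress on that conjecture. Finite-size criteria for it are given in \cite{LiCyl,GH}.

To our knowledge, the only earlier proof that reaches below $\frac12$ is that of \cite{Li}, where $\varepsilon_0$ is not specified. It adds a mirror wherever a certain local pattern occurs. It then adapts the Aizenman--Grimmett differential inequality for essential enhancements \cite{AG} (see also \cite{BBR}) to crossings of rectangles, and glues crossings into a circuit of mirrors. Finally, it removes the added mirrors by an induction that tracks the trajectory.

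We owe to \cite{Li} the idea that a local pattern can stop the light without stopping the percolation. The steps just listed are replaced by one coupling on a finite set. Comparing two models block by block, through the connections between boundary points of a block, is the principle of Wierman's substitution method \cite{Wierman}. Couplings have also been used in place of differential inequalities to prove strict inequalities between percolation thresholds, for example by Martineau, Poudevigne and Rax \cite{MPR}. What is new here is the pair of patterns in \eqref{eq:patterns} and the coupling built from them. The only result that the proof quotes is Kesten's theorem on exponential decay for bond percolation of density less than $\frac12$, which is already the input for the case $p>\frac12$.

\section{Coupling}

We first recall the percolation that the ray follows. A \emph{cell} is a unit square $[x,x+1]\times[y,y+1]$ with $x,y\in\Z$ and $x+y$ odd. Every edge of $\Z^2$ is a side of exactly one cell. Every $v\in\Z^2$ is a corner of exactly two cells, and we join these two cells by a \emph{bond} $b_v$. The cells and bonds form a square lattice, namely the dual of $\widetilde{\Z^2}$. Call $b_v$ \emph{open} if there is no mirror at $v$. Under $\Prob_p$, the bonds are open independently with probability $1-p$.

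A mirror at $v$ lies on the diagonal line that separates the two cells at $v$. So a ray that is reflected at $v$ stays on the boundary of the same cell, while a ray that goes straight passes to the boundary of the other cell. Thus
\begin{equation}\label{eq:follow}
\text{at a vertex $v$, a ray either keeps its cell or changes cell along the open bond $b_v$.}
\end{equation}

Let $B=\{0,1,\dots,7\}^2$. Each edge of $\Z^2$ with exactly one endpoint in $B$ is a side of one of the sixteen cells
\[
[-1,0]\times I_j,\qquad [7,8]\times I_j,\qquad I_j\times[-1,0],\qquad I_j\times[7,8],
\]
where $I_j=[2j,2j+1]$ and $0\le j\le3$. These cells are the \emph{gates} of $B$. A ray that traverses such an edge is said to enter or leave $B$ by the corresponding gate.

\begin{defn}\label{def:arrow}
For $\sigma,\tau\in\{0,1\}^B$, write $\sigma\to\tau$ if the following holds. Whenever a ray enters $B$ by a gate $g$, moves among the mirrors of $\sigma$, and next leaves $B$ by a gate $g'\ne g$, there is a path from $g$ to $g'$ made of bonds $b_v$, $v\in B$, that are open in $\tau$.
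\end{defn}

Divide $B$ into sixteen \emph{junctions} $\{2i,2i+1\}\times\{2j,2j+1\}$, where $0\le i,j\le3$. A junction is \emph{full} ($\times$) if it has four mirrors, and \emph{empty} ($\circ$) if it has none. We define two configurations in $\{0,1\}^B$, the ring $R$ and the windmill $W$, by the states of their junctions (see Figure \ref{fig:patterns}):
\begin{equation}\label{eq:patterns}
R=\begin{bmatrix}
\circ&\circ&\circ&\circ\\
\circ&\times&\times&\circ\\
\circ&\times&\times&\circ\\
\circ&\circ&\circ&\circ
\end{bmatrix},
\qquad\qquad
W=\begin{bmatrix}
\circ&\times&\circ&\circ\\
\circ&\circ&\circ&\times\\
\times&\circ&\circ&\circ\\
\circ&\circ&\times&\circ
\end{bmatrix}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\begin{scope}
\drawblock{1/1,1/2,2/1,2/2}{0/0,1/0,2/0,3/0,0/1,3/1,0/2,3/2,0/3,1/3,2/3,3/3}
\draw[red,thick,->] (-1.6,0) -- (8.6,0);
\draw[red,thick,->] (-1.6,4) -- (2,4) -- (2,5) -- (-1.6,5);
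\node at (3.5,-1.8) {$R$};
\end{scope}
\begin{scope}[xshift=13cm]
\drawblock{2/0,0/1,3/2,1/3}{0/0,1/0,3/0,1/1,2/1,3/1,0/2,1/2,2/2,0/3,2/3,3/3}
\draw[red,thick,->] (-1.6,4) -- (6,4) -- (6,5) -- (-1.6,5);
\node at (3.5,-1.8) {$W$};
\end{scope}
\end{tikzpicture}
\caption{Mirrors are black, open bonds are blue, and some rays are red. The cells are shaded, and the darker ones are the gates. The open bonds of $R$ connect all the gates. The windmill $W$ sends every ray back, yet its open bonds connect the four corners of the block.}
\label{fig:patterns}
\end{figure}

\begin{lemma}\label{lem:arrows}
For every $\sigma\in\{0,1\}^B$,
\[
\sigma\to\sigma,\qquad \sigma\to R,\qquad R\to W,\qquad W\to\sigma.
\]
\end{lemma}

\begin{proof}
The relation $\sigma\to\sigma$ follows from \eqref{eq:follow}. For the others, call each of the four rows and four columns of junctions a \emph{street}. A street has two parallel lattice lines and a gate at each end. Say that a cell \emph{borders} a junction if two of its corners belong to the junction. We make two observations.

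\begin{enumerate}
\item[(a)] \emph{If a set of empty junctions is connected by horizontal and vertical steps, then all the cells bordering its junctions are connected by open bonds.} Indeed, the four bonds of an empty junction form an open cycle through the four cells that border it, and two neighbouring junctions are bordered by a common cell.

\item[(b)] \emph{In $R$ or $W$, a ray that enters $B$ along a street containing a full junction leaves by the gate by which it entered.} Indeed, the mirrors of a full junction form a diagonal cross, which sends a ray back along the other line of its street. For the junction $\{0,1\}^2$, one such route is $(-1,0),(0,0),(0,1),(-1,1)$, and the others follow from the symmetry of the cross. So the ray goes straight to the first full junction of its street, and returns through the same empty junctions.
\end{enumerate}

The twelve outer junctions of $R$ are empty and connected, and every gate borders one of them. By (a), the open bonds of $R$ connect all the gates. Hence $\sigma\to R$.

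Every street of $W$ contains a full junction. By (b), no ray passes between distinct gates in $W$. Hence $W\to\sigma$.

Finally, by (b), a ray can pass between distinct gates in $R$ only by going straight along one of the four outer streets. Both gates then border corner junctions. The empty junctions of $W$ are connected and include the four corners, so (a) gives $R\to W$.
\end{proof}

Thus three arrows lead from any configuration to any other. This lets us absorb a small change in the density of mirrors. Let $\mu_p$ be the law of $\omega|_B$ under $\Prob_p$.

\begin{prop}\label{prop:coupling}
Let $p>\frac12-\varepsilon_0$ and $p'=\max\{p,\frac12+\varepsilon_0\}$. There is a random pair $(X,Z)$ such that $X$ has law $\mu_p$, $Z$ has law $\mu_{p'}$, and $X\to Z$ always holds.
\end{prop}

\begin{proof}
If $p'=p$, take $Z=X$. Assume from now on that $p<p'=\frac12+\varepsilon_0$. Let $U_v$, $v\in B$, be independent and uniform on $[0,1]$, and put
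\[
X(v)=\mathbf 1\{U_v<p\},\qquad Y(v)=\mathbf 1\{U_v<p'\}.
\]
Then $X$ and $Y$ have laws $\mu_p$ and $\mu_{p'}$. The probability $\delta$ of the event $D=\{X\ne Y\}$ satisfies
\[
0<\delta\le64(p'-p)\le128\varepsilon_0=2^{-65}.
\]
Both $p$ and $1-p'$ are at least $\frac12-\varepsilon_0$, so for each $\sigma\in\{0,1\}^B$,
\[
\Prob[X=Y=\sigma]\ge\left(\tfrac12-\varepsilon_0\right)^{64}\ge2^{-64}(1-128\varepsilon_0)\ge2^{-65}\ge\delta.
\]
Since the law of $(U_v)$ has no atoms, we may choose events $D_R\subset\{X=Y=R\}$ and $D_W\subset\{X=Y=W\}$, each of probability exactly $\delta$. The events $D,D_R,D_W$ are disjoint. Let $Y^*$ be independent of $(U_v)$, with the conditional law of $Y$ given $D$. Define $Z$ by the last column of the following table.
\[
\begin{array}{c|cc|c}
\text{event}&X&Y&Z\\ \hline
D&X&Y&R\\
D_R&R&R&W\\
D_W&W&W&Y^*\\
\text{otherwise}&X&X&X
\end{array}
\]
By Lemma \ref{lem:arrows}, we have $X\to Z$ in each row. Passing from $Y$ to $Z$ permutes the conditional laws on the three equally likely events $D,D_R,D_W$, and changes nothing elsewhere. Hence $Z$ has the same law as $Y$.
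\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The distance between two cells means the $\ell^\infty$ distance between their centres. We use the following classical theorem, stated for the square lattice of cells and bonds.

\begin{theorem}[Kesten \cite{Kesten}; see also {\cite[Theorems (5.4) and (11.11)]{Grimmett}}]\label{thm:kesten}
For each $q_0<\frac12$ there are $C,\gamma>0$ with the following property. Suppose that the bonds are open independently with probability $q\le q_0$. Then, for every $r>0$, the probability that a given cell is joined by an open path to some cell at distance at least $r$ is at most $Ce^{-\gamma r}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The \emph{blocks} $B+z$, $z\in8\Z^2$, partition $\Z^2$. Translation by $z$ preserves the cells and the slopes of the mirrors, so the gates and the relation $\to$ are defined for every block. Place an independent copy of the pair $(X,Z)$ of Proposition \ref{prop:coupling} in each block. The copies of $X$ form a configuration $\omega$ with law $\Prob_p$, and the copies of $Z$ form a configuration $\omega'$ with law $\Prob_{p'}$. In $\omega'$, the bonds are open independently with probability $1-p'\le\frac12-\varepsilon_0$.

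Let $g_1,g_2,\dots$ be the successive gates by which $L(\omega)$ passes from one block to another. This sequence may be finite or empty. Between $g_k$ and $g_{k+1}$ the ray stays in one block, so by Definition \ref{def:arrow} these two gates are equal or joined by an open path of $\omega'$. Consequently all the $g_k$ lie in one open cluster of $\omega'$.

Suppose that $n>32$ and that $L(\omega)$ is not $n$-bounded. Then the ray visits a vertex $u$ with $\|u\|_\infty>(n-1)/2$. In particular $u\notin B$. So $g_1$ exists and is a gate of $B$, and some $g_k$ is a gate of the block containing $u$. The centre of a gate of a block is within $\ell^\infty$ distance $15/2$ of each vertex of that block. Hence the distance between $g_1$ and $g_k$ is at least $\|u\|_\infty-15>n/2-16$.

We have shown that, outside $\mathcal E_n$, one of the sixteen gates of $B$ is joined by an open path of $\omega'$ to a cell at distance at least $n/2-16$. Theorem \ref{thm:kesten}, with $q_0=\frac12-\varepsilon_0$, gives
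\[
1-\Prob_p[\mathcal E_n]\le16\,C\,e^{-\gamma(n/2-16)}.
\]
The right side does not depend on $p$, and it is at most $e^{-\gamma n/4}$ for all large $n$.
\end{proof}

\begin{rem}
The same coupling gives an exponential tail for the number $N$ of vertices visited by the ray. If the ray leaves $B$, then every block it visits has a gate in the $\omega'$-cluster $\mathcal C$ of $g_1$. A cell is a gate of at most two blocks, so $N\le128|\mathcal C|$. There are sixteen possibilities for $g_1$, and the number of cells in the cluster of a given cell has an exponential tail in subcritical percolation \cite[Theorem (6.75)]{Grimmett}.
\end{rem}

\end{document}
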